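\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Ann}{Ann}
\def\GG{{\mathcal G}}
\def\LL{{\mathcal L}}
\def\ZZ{{\mathbb Z}}

\begin{document}
\title{Koszul level rings arising from weighted complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $h$-vectors of Artinian Koszul Gorenstein rings are determined up to
a factor depending only on the socle degree. Every symmetric sequence
which satisfies Macaulay's growth condition with a constant factor to
spare is realized exactly, over every field, by a Gorenstein ideal with a
quadratic Gr\"obner basis. In particular, the Roller Coaster conjecture
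of Holleben and Nicklasson holds in every socle degree.
\end{abstract}

\section*{Introduction}

Herzog and Hibi \cite{HH} attach an Artinian ring with monomial relations
to each finite meet-distributive meet-semilattice, and decide when it is
level. For a distributive lattice the relations are quadratic, so that
the ring is Koszul. They ask which $h$-vectors arise, and they ask for
level complexes whose $h$-vectors are not $f$-vectors of pure complexes.
Behind these questions lies the problem, going back to Stanley \cite{St},
of describing the $h$-vectors of level rings, and above all of Gorenstein
rings. We study this problem for Artinian Koszul rings.

If an Artinian level ring with $h$-vector $(h_0,\ldots,h_s)$ has monomial
relations, then $h_i\le h_j$ for $i\le j\le s-i$ by a theorem of Hibi
\cite{Hi}. The picture changes completely when quadratic binomials are
admitted. Every Gorenstein $h$-vector is symmetric and, by Macaulay's
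theorem, satisfies $h_j\ge h_{j+1}^{\,j/(j+1)}$. Our main result
(Theorem \ref{main}) is a converse. There is a constant $c(s)$ such that
\emph{every} symmetric sequence $(1,h_1,\ldots,h_{s-1},1)$ of positive
integers with
\[
h_j\ \ge\ c(s)\,h_{j+1}^{\,j/(j+1)}\qquad(1\le j\le s-1)
\]
is the $h$-vector of an Artinian Gorenstein ring whose defining ideal has
a quadratic Gr\"obner basis. Thus, up to a constant factor, symmetry and
Macaulay's theorem are the only restrictions on the $h$-vector of a Koszul
Gorenstein ring (Corollary \ref{factor}). Some constant is needed, since
a compressed Gorenstein ring of socle degree at least $4$ has no quadratic
relation. We do not determine the best one.

Non-unimodal Gorenstein $h$-vectors were found by Stanley \cite{St}, and
examples with many valleys by Boij \cite{Bo}. Migliore, Nagel and Zanello
\cite{MNZ} determined the least value of $h_j$ asymptotically in terms of
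$h_1$. The $h$-vectors of Gorenstein rings with quadratic relations were
studied by Migliore and Nagel \cite{MN}. Gondim and Zappal\`a \cite{GZ},
McCullough and Seceleanu \cite{MS}, and D'Al\`\i\ and Venturello \cite{DV}
constructed such rings by idealization, among them non-unimodal ones and
Koszul ones. Holleben and Nicklasson \cite{HN} proved that the numbers
$h_1,\ldots,h_{\lfloor s/2\rfloor}$ of a Gorenstein ring can be in any
prescribed order, and conjectured the same for Koszul Gorenstein rings
when $s\gg0$ \cite[Conjecture 1.4]{HN}. Corollary \ref{roller} proves this
for all $s$. Idealizations of monomial level rings always satisfy
$h_j\le 2^sh_1$, so that Theorem \ref{main} needs a different
construction.

Section 1 introduces a way of adding Gorenstein rings which preserves
quadratic Gr\"obner bases. The summands are constructed in Section 2, and
the main theorem is proved in Section 3. In Section 4 we show that Koszul
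level rings of arbitrary type have $h$-vectors of every shape
(Theorem \ref{level}), and we answer part (b) of the closing question of
\cite{HH}.

\section{Sums of pointed forms}

We begin with notation. Fix an arbitrary field $K$ and an integer
$s\ge2$. Put $m=\lfloor s/2\rfloor$ and $[s]=\{1,\ldots,s\}$. The rings
under consideration are standard graded Artinian $K$-algebras $A$, and
the $h$-vector of $A$ is given by $h_j(A)=\dim_KA_j$. We call $A$
\emph{G-quadratic} if its defining ideal has a Gr\"obner basis consisting
of quadrics. A G-quadratic ring is Koszul.

A polynomial ring acts on itself by contraction: for monomials $u$ and
$v$, one has $u\circ v=v/u$ if $u$ divides $v$, and $u\circ v=0$
otherwise. For a nonzero form $F$, let $A_F$ be the quotient of the
polynomial ring by $\Ann F=\{f: f\circ F=0\}$. Then $A_F$ is Artinian
Gorenstein of socle degree $\deg F$; see \cite[Appendix A]{IK}.

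Let $F$ be a form of degree $s$ in the variables $z_1,\ldots,z_s$ and a
finite set $X$ of further variables. We say that $F$ is \emph{pointed} if
the following two conditions hold.
\begin{enumerate}
\item[(P1)] $F=z_1\cdots z_s+G$, where no monomial of $G$ is divisible by
$z_1$ or by any $z_i^2$.
\item[(P2)] There are nonnegative integer weights $w$ on the variables,
with $w(z_i)=0$ for all $i$, and there is a set $\GG\subset\Ann F$
consisting of quadratic monomials $u$ and of quadratic binomials $u-u'$
with $w(u)>w(u')$, such that the monomials divisible by none of these $u$
are linearly independent in $A_F$.
\end{enumerate}
The monomials divisible by none of the $u$ are called \emph{standard}.
Choose a monomial order which compares degrees first and weights next.
Division by $\GG$ reduces an element of $\Ann F$ to a combination of
standard monomials, which must be zero. Hence $\GG$ is a Gr\"obner basis
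and $A_F$ is G-quadratic. If one of the $u$ involves only the $z_i$, then
it has weight zero, so it belongs to $\Ann F$ and is a square. Thus the
standard monomials in $z_1,\ldots,z_s$ are exactly the squarefree ones.

For a pointed form $F$ we set
\[
\nu(F)=\Big(h_j(A_F)-\binom sj\Big)_{1\le j\le m}\in\ZZ_{\ge0}^m,
\]
and we write $\Sigma$ for the set of all these vectors. Since
$z_1\cdots z_s$ is pointed, $0\in\Sigma$.

The usual connected sum of two Gorenstein rings has a relation of degree
$s$. The next lemma avoids this relation. It imitates the gluing of flag
spheres along the link of a vertex \cite{Ga}.

\begin{Lemma}\label{sum}
The set $\Sigma$ is closed under addition.
\end{Lemma}

\begin{proof}
Let $F=z_1\cdots z_s+G$ and $F'=z_1\cdots z_s+G'$ be pointed, with
disjoint sets $X$, $X'$ of further variables and with sets $\GG$, $\GG'$
as in (P2). Put
\[
F''=z_1\cdots z_s+G+G',\qquad
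\GG''=\GG\cup\GG'\cup\{xx':x\in X,\ x'\in X'\},
\]
and keep the given weights. Clearly $F''$ satisfies (P1).

Let $f\in\Ann F$, and let $\bar f$ be the part of $f$ consisting of
squarefree monomials in $z_2,\ldots,z_s$. The terms of $f\circ F$
divisible by $z_1$ add up to $z_1(\bar f\circ z_2\cdots z_s)$. Hence
$\bar f=0$. Every other monomial of $f$ annihilates $G'$, so that
$f\circ F''=0$. The same holds for $\Ann F'$. Therefore
$\GG''\subset\Ann F''$.

The standard monomials of $\GG''$ are of three kinds: the squarefree
monomials in $z_1,\ldots,z_s$, the standard monomials of $\GG$ involving
$X$, and the standard monomials of $\GG'$ involving $X'$. Let $f_0$, $f$
and $f'$ be linear combinations of the monomials of these three kinds, and
suppose that
\[
0=(f_0+f+f')\circ F''=f_0\circ F''+f\circ F+f'\circ F'.
\]
Looking again at the terms divisible by $z_1$, we see that $z_1$ divides
$f_0$. Hence $f_0\circ F''$ involves no variable of $X$, and consequently
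neither does $f\circ F=f\circ G$. Thus $f\circ F$ is a combination of
squarefree monomials in $z_2,\ldots,z_s$. It follows that
$f\circ F=g\circ F$, where $g$ is a combination of squarefree monomials
in $z_1,\ldots,z_s$ divisible by $z_1$. Now (P2) for $F$ gives $f=0$.
Similarly $f'=0$, and then $f_0=0$.

Hence $F''$ is pointed. Counting the standard monomials yields
$\nu(F'')=\nu(F)+\nu(F')$.
\end{proof}

\begin{Lemma}\label{translate}
Let $M$ be a submonoid of $\ZZ^d$ which generates $\ZZ^d$ as a group. For
each finite set $E\subset\ZZ^d$ there is $g\in M$ with $g+E\subset M$.
\end{Lemma}

\begin{proof}
Write each $e\in E$ as $p_e-q_e$ with $p_e,q_e\in M$, and put
$g=\sum_{e\in E}q_e$.
\end{proof}

\section{Gorenstein rings arising from weighted complete graphs}

Let $N=(N_{ij})$ assign a positive integer to each edge $\{i,j\}$ of the
complete graph on $[s]$. A \emph{configuration} is a pair $\gamma=(R,a)$,
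where $R\subset\{2,\ldots,s\}$ and where $a=(a_{ij})$ is a labeling of
the edges by integers $0\le a_{ij}<N_{ij}$ such that
\[
a_{ij}=0\quad\text{unless}\quad i,j\in R\cup\{1\}.
\]
Write $a_i=(a_{ij})_{j\ne i}$ for the list of labels at the vertex $i$.
With $\gamma$ we associate one variable of each \emph{color} $j\in[s]$,
namely
\[
y_{R,a_1}\ \text{ if } j=1,\qquad
x_{j,a_j}\ \text{ if } j\in R,\qquad
z_j\ \text{ if } j\notin R\cup\{1\}.
\]
The variable $y_{\emptyset,0}$ is also called $z_1$. For $S\subset[s]$,
let $u_{\gamma,S}$ be the product of the variables of $\gamma$ with colors
in $S$, and let $u_\gamma=u_{\gamma,[s]}$. In the polynomial ring on all
variables which occur, we consider the form
\[
F_N=\sum_\gamma u_\gamma .
\]
The terms with $R=\{2,\ldots,s\}$ form a graph tensor in the sense of
\cite{CVZ}, and it is well known that the flattening ranks of a graph
tensor are given by the cuts of the graph. The remaining terms serve to
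make $F_N$ pointed.

The ring $A=A_{F_N}$ is the direct sum of the spaces $A_S$ with
$S\subset[s]$, where $A_S$ is spanned by the monomials $u_{\gamma,S}$. Let
$S^c=[s]\setminus S$, and let $S'$ be that one of $S$ and $S^c$ which does
not contain $1$. The \emph{$S$-type} of $\gamma=(R,a)$ consists of the set
$R\cap S'$ and the labels of the edges between $S$ and $S^c$. It can be
read off from $u_{\gamma,S}$, and also from $u_{\gamma,S^c}$.

\begin{Proposition}\label{types}
Monomials $u_{\gamma,S}$ of the same $S$-type are equal in $A$, and
monomials $u_{\gamma,S}$ of pairwise distinct $S$-types are linearly
independent in $A$. In particular,
\begin{equation}\label{tau}
\dim_KA_S=\tau_S(N):=\sum_{Q\subset S'}\ \prod_{j\in Q,\ i\notin S'}N_{ij}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\gamma$ and $\delta$ have the same $S$-type. Take from $\gamma$ the
labels of the edges meeting $S$ and the set $R\cap S$. Take from $\delta$
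the labels of the edges meeting $S^c$ and the set $R\cap S^c$. This gives
a configuration whose monomial is $u_{\gamma,S}u_{\delta,S^c}$.
Consequently $u_{\gamma,S}\circ F_N$ is the sum of all distinct monomials
$u_{\delta,S^c}$ for which $\delta$ has the $S$-type of $\gamma$. This sum
is nonzero and depends only on the type, and the sums belonging to
different types have no monomial in common.

A type is given by a set $Q=R\cap S'$ together with labels on the edges
from $Q$ to $[s]\setminus S'$, since the edges at $S'\setminus Q$ have
label zero. All choices occur, as one sees by putting every vertex
$i\ne1$ outside $S'$ into $R$. This proves (\ref{tau}).
\end{proof}

Call two variables \emph{compatible} if their product divides some
$u_\gamma$.

\begin{Lemma}\label{flag}
A product $u$ of pairwise compatible variables is of the form
$u_{\gamma,S}$.
\end{Lemma}

\begin{proof}
The factors of $u$ have distinct colors. Let $S$ be the set of these
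colors. The factor of color $i$ prescribes the labels at $i$, where $z_i$
prescribes zeros. By compatibility these prescriptions agree. Give the
label zero to the edges not meeting $S$, and call the resulting labeling
$a$.

If $1\notin S$, let $R$ consist of all $j\ge2$ such that $z_j$ does not
divide $u$. If $1\in S$, let $R$ be the set recorded by the factor $y$ of
color $1$. In this case, compatibility of $y$ with the factor of color
$j\in S\setminus\{1\}$ shows that this factor is $z_j$ exactly when
$j\notin R$, and that each edge at $j$ with nonzero label lies in
$R\cup\{1\}$. The latter is also true at the vertex $1$, because $y$
occurs in some configuration. In both cases $\gamma=(R,a)$ is a
configuration and $u=u_{\gamma,S}$.
\end{proof}

\begin{Theorem}\label{pointed}
The form $F_N$ is pointed.
\end{Theorem}

\begin{proof}
The only configuration with $R=\emptyset$ has the monomial
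$z_1\cdots z_s$. Hence (P1) holds. Let $w(z_i)=0$ for all $i$, and give
each other variable the weight $1$ plus the number of its nonzero labels.
Let $\GG$ consist of the following quadrics:
\begin{enumerate}
\item[(i)] the quadratic monomials which divide no $u_\gamma$;
\item[(ii)] $u_{\gamma,\{i,j\}}-u_{\delta,\{i,j\}}$, where
$\gamma=(R,a)$ has $a_{ij}\ne0$ and $\delta$ is obtained from $\gamma$ by
changing $a_{ij}$ to $0$;
\item[(iii)] $u_{\gamma,\{1,j\}}-u_{\delta,\{1,j\}}$, where
$\gamma=(R,a)$ has $j\in R$ and $a_j=0$, and
$\delta=(R\setminus\{j\},a)$.
\end{enumerate}
In (ii) and (iii) the first monomial has the larger weight, and the two
monomials have the same type. Thus $\GG\subset\Ann F_N$ by
Proposition \ref{types}.

By (i) and Lemma \ref{flag}, a standard monomial is of the form
$u_{\gamma,S}$ with $\gamma=(R,a)$. By (ii), all edges inside $S$ have
label zero. Hence the $S$-type determines $a_i$ for each $i\in S$. If
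$1\notin S$, the type also records $R\cap S$. If $1\in S$, it records
$R\setminus S$, and by (iii) a vertex $j\in S\setminus\{1\}$ belongs to
$R$ exactly when $a_j\ne0$. In either case the standard monomial is
determined by $S$ and its $S$-type. Proposition \ref{types} now shows that
the standard monomials are linearly independent.
\end{proof}

If a form of positive even degree is linear in each color, then the middle
entry of its $h$-vector is even, because $\dim_KA_S=\dim_KA_{S^c}$. To
obtain odd middle entries we use an algebraic analogue of edge
subdivision.

\begin{Lemma}\label{odd}
If $s=2m$, then $\Sigma$ contains a vector whose $m$th entry is odd.
\end{Lemma}

\begin{proof}
Let $F=F_N$ with all $N_{ij}=1$. All labels are zero, and we write $y_R$
and $x_j$ for the variables. Put $p_1=y_{\{2,\ldots,s\}}x_2$ and
$p_i=x_{2i-1}x_{2i}$ for $2\le i\le m$. Take new variables
$t_1,\ldots,t_m$ of weight $2$, write $p_D=\prod_{i\in D}p_i$ and
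$t_D=\prod_{i\in D}t_i$, and define
\[
F^+=\sum_{E\subset[m]}t_E^2\,(p_E\circ F).
\]
This form satisfies (P1). It is annihilated by the set $\GG^+$ consisting
of the quadrics $\GG$ of Theorem \ref{pointed}, the binomials $t_i^2-p_i$,
and the monomials $t_i\xi$, where $\xi$ is a variable of $F$ with
$\xi p_i\circ F=0$. Note that $w(t_i^2)=4>2=w(p_i)$.

For a polynomial $f$ in the variables of $F$ one has
\[
(t_Df)\circ F^+=t_D\sum_{E\supset D}t_{E\setminus D}^2\,(fp_E\circ F).
\]
This vanishes if and only if $fp_D\circ F=0$, and the expressions for
different $D$ have no monomial in common. Since $t_i^2=p_i$ in $A_{F^+}$,
we obtain
\begin{equation}\label{decomposition}
A_{F^+}\cong\bigoplus_{D\subset[m]}t_D\,A_{p_D\circ F}
\end{equation}
as graded vector spaces.

A standard monomial of $\GG^+$ has the form $t_Du$, where $u$ is standard
for $\GG$ and the factors of $up_D$ are pairwise compatible. Let $S$ and
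$T$ be the sets of colors of $u$ and $p_D$. By Lemma \ref{flag},
$up_D=u_{\gamma,S\cup T}$ for some $\gamma=(R,0)$. For fixed $D$ and $S$,
the monomial $u$ is determined by the $(S\cup T)$-type of $\gamma$.
Indeed, if $1\in T$, then $R=\{2,\ldots,s\}$. If $1\in S$, then
$R\cap S=\emptyset$ by (iii), while $T\subset R$ and the type records the
rest of $R$. If $1\notin S\cup T$, then the type records $R\cap S$. By
Proposition \ref{types} and (\ref{decomposition}), the standard monomials
of $\GG^+$ are linearly independent. Hence $F^+$ is pointed.

For $D\ne[m]$, the form $p_D\circ F$ has degree $2(m-|D|)>0$ and is linear
in each remaining color. Thus the corresponding summand of
(\ref{decomposition}) has even dimension in degree $m$. The summand with
$D=[m]$ has dimension one. Since $\binom{2m}{m}$ is even, the $m$th entry
of $\nu(F^+)$ is odd.
\end{proof}

\begin{Corollary}\label{group}
The monoid $\Sigma$ generates $\ZZ^m$ as a group.
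\end{Corollary}

\begin{proof}
By (\ref{tau}), $\nu(F_N)$ is a polynomial in the $N_{ij}$ with
coefficients in $\ZZ^m$, of degree at most one in each $N_{ij}$. Each
coefficient of such a polynomial is an integer combination of its values
at the points with all $N_{ij}\in\{1,2\}$. Hence each coefficient belongs
to the group generated by $\Sigma$.

Let $Q\subset\{2,\ldots,s\}$ with $|Q|=k$, where $1\le k\le m$. A complete
bipartite graph determines its two sides. Therefore the monomial
$\prod_{j\in Q,\,i\notin Q}N_{ij}$ occurs in $\tau_S$ only if $S'=Q$, and
then exactly once. Its coefficient in $\nu(F_N)$ is thus the $k$th unit
vector if $k<s/2$, and twice this vector if $k=s/2$. Lemma \ref{odd}
completes the proof.
\end{proof}

\section{The $h$-vectors of Koszul Gorenstein rings}

For $1\le j,k\le m$ we put
\[
\theta_{jk}=\min\Big\{\frac jk,\ \frac{s-j}{s-k}\Big\}.
\]
Then $\theta_{kk}=1$, and $1/s\le\theta_{jk}\le1-1/s$ for $j\ne k$. As we
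shall see, Macaulay's theorem and symmetry force
$h_j\ge h_k^{\theta_{jk}}$. The key point is that complete bipartite
graphs attain this bound for all $j$ simultaneously, up to a constant.

\begin{Lemma}\label{bipartite}
Let $1\le k\le m$, $b=s-k$ and $n\ge1$. Let $N_{ij}=n$ if $i\le k<j$, and
$N_{ij}=1$ on all other edges. Then $\nu=\nu(F_N)$ satisfies
\[
\nu_k\ge n^{kb}\qquad\text{and}\qquad
0\le\nu_j\le4^s\,(n^{kb})^{\theta_{jk}}\quad(1\le j\le m).
\]
\end{Lemma}

\begin{proof}
We have $\nu_j=\sum_{|S|=j}(\tau_S(N)-1)$, where all summands are
nonnegative. The set $S=[k]$ gives $\nu_k\ge n^{kb}$.

Let $S$ have $p$ elements in $[k]$ and $q$ elements outside $[k]$, where
$p+q=j\le m$. The number of edges $\{i,l\}$ with $i\le k<l$ which join $S$
to $S^c$ is $e=p(b-q)+q(k-p)$, and (\ref{tau}) gives
$\tau_S(N)\le2^sn^e$. Now
\[
jb-e=q(b-k)+2pq\ge0,\qquad k(s-j)-e=(k-p)(s-2q)\ge0.
\]
Hence $e\le kb\,\theta_{jk}$. There are at most $2^s$ sets $S$, and the
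upper bound follows.
\end{proof}

We use the constants
\[
\varepsilon=\frac1{2^{s^2+1}\,4^s},\qquad
\kappa=\frac{s\,4^s}{\varepsilon},\qquad
\beta=(2m\kappa)^s,
\]
and we call $r\in\ZZ^m_{\ge0}$ \emph{safe} if
$r_j\ge\kappa\sum_{l\ne j}r_l^{\theta_{jl}}$ for all $j$.

\begin{Lemma}\label{greedy}
Every safe vector is the sum of an element of $\Sigma$ and an element of
$\{0,1,\ldots,\beta\}^m$.
\end{Lemma}

\begin{proof}
Let $r$ be safe, and let $r_k$ be its largest entry. By
Lemma \ref{sum} and induction on $\sum_jr_j$, it suffices to find a
nonzero $\nu\in\Sigma$ such that $r-\nu$ is safe, provided that
$r_k>\beta$.

Put $b=s-k$, and let $n\ge1$ be the largest integer with
$4^sn^{kb}\le r_k/2$. Then $4^s(2n)^{kb}>r_k/2$, so that
$n^{kb}\ge\varepsilon r_k$. The vector $\nu$ of Lemma \ref{bipartite}
therefore satisfies
\[
\varepsilon r_k\le\nu_k\le r_k/2,\qquad
0\le\nu_j\le4^sr_k^{\theta_{jk}}.
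\]
Let $r'=r-\nu$. For $j\ne k$ and $\theta=\theta_{jk}$, Bernoulli's
inequality gives $(1-\varepsilon)^\theta\le1-\varepsilon/s$. Hence
\[
\kappa r_k^\theta-\nu_j\ \ge\ \kappa(1-\varepsilon/s)\,r_k^\theta
\ \ge\ \kappa\,(r'_k)^\theta,
\]
and consequently
\[
r'_j\ \ge\ \kappa\,(r'_k)^{\theta_{jk}}
+\kappa\sum_{l\ne j,k}r_l^{\theta_{jl}}.
\]
This shows that $0\le r'\le r$, and that $r'$ satisfies the required
inequality for each $j\ne k$. Finally, since $r_k^{1/s}>2m\kappa$,
\[
r'_k\ \ge\ r_k/2\ \ge\ m\kappa\,r_k^{1-1/s}
\ \ge\ \kappa\sum_{l\ne k}(r'_l)^{\theta_{kl}}.\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{main}
For each $s\ge2$ there is a constant $c=c(s)\ge1$ with the following
property. Let $K$ be any field, and let $h=(h_0,\ldots,h_s)$ be a sequence
of positive integers with $h_0=1$ and $h_j=h_{s-j}$ for all $j$.
\begin{enumerate}
\item[(a)] If $h$ is the $h$-vector of an Artinian $K$-algebra, then
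$h_j\ge h_{j+1}^{\,j/(j+1)}$ for $1\le j\le s-1$.
\item[(b)] If $h_j\ge c\,h_{j+1}^{\,j/(j+1)}$ for $1\le j\le s-1$, then
$h$ is the $h$-vector of a G-quadratic, and hence Koszul, Artinian
Gorenstein $K$-algebra.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) This is a known consequence of Macaulay's theorem. Write
$h_{j+1}=\prod_{i=1}^{j+1}(1+x/i)$ with a real number $x\ge0$. The real
form of Macaulay's theorem \cite{BFS} says that
$h_j\ge\prod_{i=1}^{j}(1+x/i)$. The omitted factor is the smallest one,
and the assertion follows.

(b) By Corollary \ref{group} and Lemma \ref{translate}, there is
$g\in\Sigma$ with
\[
g+\{0,1,\ldots,\beta\}^m\subset\Sigma.
\]
The vectors $\nu(F_N)$ and $\nu(F^+)$ do not depend on $K$, so that $g$
can be chosen independently of $K$. Put $d_j=\binom sj+g_j$ and
\[
c=\max\{2m\kappa,\ 2d_1,\ldots,2d_m\}.
\]

Iterating the hypothesis gives $h_j\ge c\,h_k^{j/k}$ for $1\le j<k\le s$.
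In particular $h_j\ge c$ for $1\le j\le m$. For $1\le k<j\le m$, symmetry
gives
\[
h_j=h_{s-j}\ge c\,h_{s-k}^{(s-j)/(s-k)}=c\,h_k^{(s-j)/(s-k)}.
\]
Thus $h_j\ge c\,h_k^{\theta_{jk}}$ for all distinct $j,k\in[m]$.

Let $r_j=h_j-d_j$ for $j\in[m]$. Then $h_j/2\le r_j\le h_j$, and therefore
\[
r_j\ \ge\ \frac c{2m}\sum_{k\ne j}h_k^{\theta_{jk}}
\ \ge\ \kappa\sum_{k\ne j}r_k^{\theta_{jk}}.
\]
Hence $r$ is safe. Lemmas \ref{greedy} and \ref{sum} show that
$r+g\in\Sigma$. In other words, there is a pointed form $F$ with
$h_j(A_F)=h_j$ for $j\le m$. By symmetry, $h$ is the $h$-vector of $A_F$.
\end{proof}

\begin{Corollary}\label{factor}
Let $(1,h_1,\ldots,h_{s-1},1)$ be a symmetric sequence which is the
$h$-vector of some Artinian ring. For every integer
$\lambda\ge c(s)^s$, the sequence
\[
(1,\lambda h_1,\ldots,\lambda h_{s-1},1)
\]
is the $h$-vector of a Koszul Artinian Gorenstein ring.
\end{Corollary}

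\begin{proof}
For $j\le s-2$, Theorem \ref{main}(a) gives
\[
\lambda h_j\ \ge\ \lambda^{1/(j+1)}(\lambda h_{j+1})^{j/(j+1)}
\ \ge\ c(s)\,(\lambda h_{j+1})^{j/(j+1)}.
\]
Moreover $\lambda h_{s-1}\ge c(s)$. Now apply Theorem \ref{main}(b).
\end{proof}

\begin{Corollary}\label{roller}
For every $s\ge2$ and every permutation $\pi$ of $[m]$, there is a Koszul
Artinian Gorenstein ring of socle degree $s$ with
$h_{\pi(1)}<\cdots<h_{\pi(m)}$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{main}(b) to the symmetric sequence with
$h_{\pi(i)}=n+i$, where $n$ is large.
\end{proof}

\begin{Example}
Take $s=6$ and $k=2$ in Lemma \ref{bipartite}. Formula (\ref{tau}) gives
\begin{align*}
h_1&=2(1+n)^4+(1+n^4)+4(1+n^2),\\
h_2&=(1+n^2)^4+4(1+n)^4+4(1+n^3)(1+n)+6(1+n^2)^2,\\
h_3&=8(1+n^2)^3+12(1+n^2)(1+n)^2.
\end{align*}
Thus $h_2$ has the largest possible order $h_1^2$, while $h_3$ has the
smallest possible order $h_2^{3/4}$. For $n=4$ we obtain a Koszul
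Gorenstein ring with $h$-vector
\[
(1,\ 1575,\ 89055,\ 44404,\ 89055,\ 1575,\ 1).
\]
\end{Example}

\section{Level rings of arbitrary type}

Deleting one color from the rings of Section 2 removes the symmetry.

\begin{Theorem}\label{level}
Let $a_1,\ldots,a_s$ be arbitrary positive integers. For all sufficiently
large integers $\lambda$, the sequence $(1,\lambda a_1,\ldots,\lambda a_s)$
is the $h$-vector of a G-quadratic Artinian level $K$-algebra.
\end{Theorem}

\begin{proof}
Let $M\subset\ZZ^s$ consist of $0$ and the vectors $(h_1,\ldots,h_s)$ of
G-quadratic level rings of socle degree $s$. The fiber product over $K$
of two such rings is again one. Hence $M$ is a monoid.

Carry out the construction of Section 2 with $s+1$ colors. Let $B_N$ be
the subring of $A=A_{F_N}$ generated by the variables of colors
$2,\ldots,s+1$. It is the sum of the $A_S$ with $1\notin S$. The two terms
of each binomial in $\GG$ have the same colors. Thus the elements of $\GG$
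not involving the color $1$ form a Gr\"obner basis for $B_N$. If
$0\ne f\in A_S$, then $fu\ne0$ for some monomial $u$ whose colors are the
elements of $[s+1]\setminus S$. Hence $f$ is not in the socle of $B_N$
unless $S=\{2,\ldots,s+1\}$. So $B_N$ is level, and
\[
v(N)=\Big(\sum_{|S|=j,\ 1\notin S}\tau_S(N)\Big)_{1\le j\le s}\in M.
\]
If $1\notin Q$ and $|Q|=k\ge1$, the coefficient of
$\prod_{j\in Q,\,i\notin Q}N_{ij}$ in $v(N)$ is the $k$th unit vector. As
in Corollary \ref{group}, it follows that $M$ generates $\ZZ^s$.

For $k\in[s]$, let $v^{(k)}=v(N)$, where $N_{ij}=n$ on the edges between
$Q=\{2,\ldots,k+1\}$ and its complement, and $N_{ij}=1$ elsewhere. Among
the sets $S$ with $1\notin S$, only $S=Q$ separates the ends of all these
edges. By (\ref{tau}), $v^{(k)}/n^{k(s+1-k)}$ tends to the $k$th unit
vector as $n\to\infty$. Fix $n$ so large that $v^{(1)},\ldots,v^{(s)}$ is
a basis of ${\mathbb R}^s$ in which $a=(a_1,\ldots,a_s)$ has positive
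coordinates.

Let $E$ be the set of integer vectors whose coordinates in this basis lie
in $[0,1)$. By Lemma \ref{translate}, there is $g$ with $g+E\subset M$.
For large $\lambda$ the coordinates of $\lambda a-g$ are positive. Then
$\lambda a-g\in M+E$, and hence $\lambda a\in M$.
\end{proof}

Finally we return to the rings of Herzog and Hibi. For a finite
meet-distributive lattice $\LL$, the number $h_i$ of the Alexander dual
$\Gamma_\LL$ counts the elements of $\LL$ with $i$ lower neighbors, and
the $h$-vector is the $f$-vector of a simplicial complex
\cite[Proposition 1.2 and Theorem 3.3]{HH}. Part (b) of the closing
question of \cite{HH} asks which $f$-vectors occur.

\begin{Proposition}
The $h$-vectors of the Alexander duals of finite meet-distributive
lattices are exactly the $f$-vectors $(1,f_0,f_1,\ldots)$ of simplicial
complexes.
\end{Proposition}

\begin{proof}
By the Kruskal--Katona theorem, each $f$-vector belongs to a shifted
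complex $\Delta$ with vertex set $[n]$. This means that replacing a vertex
of a face by a smaller vertex outside the face gives a face. Put
\[
\LL=\{U\subset[n]\ :\ (U\cap[x])\cup\{x\}\in\Delta
\text{ for all }x\in[n]\setminus U\}.
\]
This family contains $\emptyset$ and $[n]$ and is closed under
intersection. If $U\ne[n]$ belongs to $\LL$, then so does the set obtained
by adding the largest element outside $U$. Hence $\LL$ is a convex
geometry. By \cite{EJ}, it is a meet-distributive lattice, the lower
neighbors of $U$ are the sets $U\setminus\{x\}$ belonging to $\LL$, and
$U$ is determined by the set $\operatorname{ex}(U)$ of these $x$.

For $x\in U$ one has $U\setminus\{x\}\in\LL$ if and only if
$U\cap[x]\in\Delta$. Thus $\operatorname{ex}(U)$ is the longest initial
segment of $U$ which is a face. Conversely, for $\sigma\in\Delta$ let
\[
U=\sigma\cup\{x\in[n]:x>\max\sigma,\ \sigma\cup\{x\}\notin\Delta\},
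\]
where $\max\emptyset=0$. Since $\Delta$ is shifted, the added elements
form a final segment of $[n]$, and $U\in\LL$. Clearly
$\operatorname{ex}(U)=\sigma$. Hence $\operatorname{ex}$ is a bijection
from $\LL$ to $\Delta$, and $h(\Gamma_\LL)$ is the $f$-vector of $\Delta$.
\end{proof}

Theorem \ref{level} gives no bound for $\lambda$ in terms of $s$ alone,
and the constant in Theorem \ref{main} is very large. This leaves two
problems.

\begin{Question}
(a) Is every level $h$-vector within a factor, depending only on the
socle degree, of the $h$-vector of a Koszul level ring?

(b) What is the least possible constant $c(s)$ in Theorem \ref{main}(b)
when $h_1$ is required to be large?
\end{Question}

\end{document}
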